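\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\def\RR{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\eps{\varepsilon}
\def\Om{\Omega}
\def\pt{\partial}
\newcommand{\av}[1]{\langle#1\rangle}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Id}{Id}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\title{The general quaternionic Calabi problem is solvable outside a finite set.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that on any compact connected HKT-manifold, and more generally on any compact connected hyper-Hermitian manifold, the quaternionic Monge-Amp\`ere equation with an arbitrary smooth right hand side has a solution which is smooth outside finitely many poles. When the canonical bundle of the HKT-manifold is trivial, the total mass of the poles can be made arbitrarily small. Thus the conjecture of Alesker and Verbitsky holds up to finitely many small point masses, in all dimensions and for arbitrary Obata holonomy.
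\end{abstract}

\tableofcontents

\section{Introduction.}

\subsection{Preliminaries and the main results.}
Our main results are Theorems \ref{T:main} and \ref{T:SL}. They concern the quaternionic counterpart of the Calabi-Yau theorem, which was conjectured by Alesker and Verbitsky \cite{AV10}. We begin with the necessary definitions.

\begin{definition}
A \emph{hypercomplex structure} on a manifold $M^{4n}$ consists of three complex structures with $IJ=-JI=K$. A Riemannian metric $g$ preserved by all three is \emph{hyper-Hermitian}.
\end{definition}

Let $\pt,\bar\pt$ be the Dolbeault operators of $(M,I)$, and put $\pt_J=J^{-1}\bar\pt J$. A $(2,0)$-form $\alpha$ is \emph{real} if $J\alpha=\bar\alpha$. Real $(2,0)$-forms correspond bijectively to quadratic forms invariant under $I,J,K$, and we write $\alpha>0$ if the quadratic form is positive definite.

\begin{definition}
Let $\Om$ be the $(2,0)$-form corresponding to a hyper-Hermitian metric $g$. The metric is \emph{HKT} if $\pt\Om=0$.
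\end{definition}

Let $M$ be compact and connected, and let $F\in C^\infty(M,\RR)$. The quaternionic Calabi problem asks for a constant $A>0$ and a smooth function $\phi$ such that
\begin{equation}\label{E:CY}
(\Om+\pt\pt_J\phi)^n=Ae^F\Om^n,\qquad \Om+\pt\pt_J\phi>0 .
\end{equation}
Solvability was conjectured in \cite{AV10} for HKT-manifolds with holomorphically trivial canonical bundle. In \cite{AS17} the conjecture is stated for all compact HKT-manifolds. For $n=1$ the equation is linear, so we assume $n\geq2$ throughout.

The $C^0$ estimate was obtained in special cases in \cite{AV10,AS13}, and on all compact HKT-manifolds by Alesker and Shelukhin \cite{AS17}; see also \cite{Sr}. The existence theorems for arbitrary $F$ require a special hypercomplex structure. Alesker \cite{A13} treated flat hyper-K\"ahler manifolds, Dinew and Sroka \cite{DS} all hyper-K\"ahler manifolds, and Gentili and Vezzoni \cite{GV} the locally conformally hyper-K\"ahler ones. On locally flat HKT-manifolds with trivial canonical bundle, Gentili, Trusiani and Vezzoni \cite{GTV} constructed continuous solutions.

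We impose no condition on the hypercomplex structure, and allow finitely many poles instead. Put
$$A_*=\sup_\psi\,\min_M\frac{(\Om+\pt\pt_J\psi)^n}{e^F\Om^n}\in(0,\infty),$$
where $\psi$ runs over smooth functions with $\Om+\pt\pt_J\psi>0$ (compare the sup-slope of \cite{GS}). By the maximum principle, $A_*$ is the only value of $A$ for which (\ref{E:CY}) can have a solution smooth on all of $M$.

\begin{theorem}\label{T:main}
Let $(M^{4n},I,J,K,\Om)$ be a compact connected hyper-Hermitian manifold, for instance an HKT-manifold. Let $F\in C^\infty(M,\RR)$ and $0<A'<A''\leq A_*$. Then there exist $A\in(A',A'')$, a finite set $S\subset M$ and a function $\phi\in C^\infty(M\setminus S,\RR)$ which solves (\ref{E:CY}) on $M\setminus S$. If $d$ denotes the distance to $S$, then for some constant $C$
$$-Cd^{-2}\leq\phi\leq C,\qquad \Om+\pt\pt_J\phi\leq Cd^{-4}\,\Om .$$
Moreover $\phi$ is the limit in $C^\infty_{loc}(M\setminus S)$ of functions $\phi_k\in C^\infty(M,\RR)$ with $\Om+\pt\pt_J\phi_k>0$.
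\end{theorem}

In the setting of the original conjecture we can identify $A_*$. Let $M$ be HKT and let $\Theta$ be a nowhere vanishing holomorphic $(2n,0)$-form. By \cite{V07}, after multiplying $\Theta$ by a constant, $\Theta/\Om^n$ is a positive function. So $\Om^n\wedge\bar\Theta$ is a volume form, and we normalize its total mass to be $1$.

\begin{theorem}\label{T:SL}
In this situation assume that $\int_Me^F\Om^n\wedge\bar\Theta=1$. Then $A_*=1$. Consequently, for every $\eps>0$ equation (\ref{E:CY}) has a solution as in Theorem \ref{T:main} with $1-\eps<A<1$. Along a subsequence,
$$(\Om+\pt\pt_J\phi_k)^n\wedge\bar\Theta\ \longrightarrow\ Ae^F\Om^n\wedge\bar\Theta+\sum_{x\in S}m_x\delta_x,\qquad m_x\geq0,\quad\sum_{x\in S}m_x<\eps .$$
\end{theorem}

\begin{remark}
Take $e^F\Om^n$ proportional to $\Theta$. We find that every compact HKT-manifold with trivial canonical bundle carries a Chern-Ricci flat HKT-metric on the complement of a finite set. These are the balanced HKT-metrics sought in \cite{V09}.
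\end{remark}

\begin{remark}
We do not prove the conjecture itself, which asks for $A=A_*$ and $S=\emptyset$. Our set $S$ depends on $F,A',A''$, and we have no bound on its cardinality as $A\to A_*$.
\end{remark}

\subsection{Remarks on the methods.}
The difficulty in (\ref{E:CY}) is the second order estimate. When the background metric is not parallel for the Obata connection, the usual test functions produce an error of the same order as the good term (see \cite[Section 3]{GV}). We observe that this error can be absorbed if $\phi$ is close to a suitable barrier. The problem is therefore to reach an arbitrary density with a potential which is small.

This is what the poles achieve. Starting from a strict subsolution, we fill almost all of $M$ with tiny balls. In each ball a radial function moves the excess of volume to the center. The resulting potential is small except very near the centers, and we show that the exact solution has the same property. Near a center the potential grows like $d^{-2}$ and its Hessian like $d^{-4}$. An estimate with these rates must be made for the square root of the trace, and there Alesker's third order inequality \cite[Proposition 3.1]{A13} has no room to spare. We control the remaining errors by adding to the barrier a second pole, of order $d^{-1}$.

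Several ingredients are borrowed. Alesker's inequality was extended to non-flat manifolds in \cite{GV}, and our test function is a variant of the one used there. The Alexandrov-Bakelman-Pucci argument follows \cite{Bl,AS17}, in the form given in \cite{Sz}. Concentration of Monge-Amp\`ere mass at points goes back to Demailly \cite{De}, and singular barriers to Tsuji \cite{Ts}. Packing by radial inclusions and testing against an oscillating corrector are ideas from homogenization \cite{Ha,Ta}. Section \ref{S:SL} combines the balayage of \cite{BT} with a penalization as in \cite{Be}.

\section{Some background on the quaternionic Hessian.}\setcounter{subsection}{1}
For a quadratic form $Q$ on a quaternionic vector space put
$$\av{Q}(X)=\tfrac14\big(Q(X)+Q(IX)+Q(JX)+Q(KX)\big).$$
We call $Q$ \emph{invariant} if $Q=\av Q$. Two invariant forms, one of them positive definite, are diagonal in a common quaternionic basis. All determinants below are those of real $4n\times4n$ matrices. If $Q\geq0$, then $\det Q\leq\det\av Q$ by Minkowski's inequality.

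Let $\nabla$ be the Obata connection \cite{Ob}, that is, the torsion free connection preserving $I,J,K$. Put
$$H(u)=\av{\nabla^2u}.$$
The $I$-invariant part of $\nabla^2u$ is the Levi form of $u$. Hence in $I$-holomorphic coordinates we also have $H(u)=\av{D^2u}$ at every point. Up to a universal positive factor, $H(u)$ is the quadratic form corresponding to $\pt\pt_Ju$ (see \cite{AV06} and \cite[Section 3.1]{AS17}). This factor only rescales the unknown, and we take it to be $1$. We write
$$g_u=g+H(u),\qquad\Om_u=\Om+\pt\pt_Ju,\qquad\MA(u)=\frac{\Om_u^n}{\Om^n}=\Big(\frac{\det g_u}{\det g}\Big)^{1/4}.$$
A smooth function $u$ is \emph{admissible} if $g_u>0$. For admissible $u,v$ the inequality between the arithmetic and geometric means gives
\begin{equation}\label{E:AMGM}
\Om_v\wedge\Om_u^{n-1}\geq\MA(v)^{1/n}\MA(u)^{1-1/n}\,\Om^n .
\end{equation}
Given an admissible $\phi$, we use the notation
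$$G=g_\phi,\quad w=g^{ij}G_{ij},\quad\tau=G^{ij}g_{ij},\quad L=G^{ij}\nabla_i\nabla_j,\quad\Delta=g^{ij}\nabla_i\nabla_j .$$
Since $G$ and $g$ are invariant, $Lu=G^{ij}H(u)_{ij}$ and $\Delta\phi=w-4n$.

The operators $\Delta$ and $L$ are elliptic without zeroth order term. So each has the constants as its kernel, and its range consists of the functions of mean zero for some smooth positive measure.

\begin{lemma}\label{L:compact}
The admissible functions with $\max_M\phi=0$ form a relatively compact subset of $L^1(M)$. If a sequence of them converges in $L^1$ to a constant, this constant is $0$.
\end{lemma}
\begin{proof}
We have $\Delta\phi\geq-4n$. The weak Harnack inequality \cite[Theorem 8.18]{GT}, applied along chains of balls, bounds $\|\phi\|_{L^1}$. The function $\Delta\phi$ is bounded below and has mean zero for a fixed measure, so it is bounded in $L^1$. This gives compactness. If $\phi_j\to c\leq0$, then $(\phi_j-c)_+\to0$ in $L^2$. The local maximum principle \cite[Theorem 8.17]{GT} on balls of radius $r$ gives $-c=\max(\phi_j-c)\leq o(1)+Cr^2$. Hence $c=0$.
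\end{proof}

We also use the Evans-Krylov theorem, in the form \cite[Theorem 1.2]{TWWY}; its application to our operator is explained in \cite[Section 3]{BGV}.

\begin{theorem}\label{T:EK}
Let $\phi$ be admissible on an open set $U$. Bounds on $U$ for $|\phi|$, for $w$ and for the $C^1$-norm of $\log\MA(\phi)$ imply a $C^{2,\alpha}$-bound for $\phi$ on each compact subset of $U$, for some $\alpha>0$.
\end{theorem}
Higher derivatives are then controlled by the Schauder estimates.

\section{Proof of the main result.}

\subsection{Two auxiliary statements.}
The following proposition is our tool for second order estimates. Its proof is postponed to Section \ref{S:second}.

\begin{proposition}\label{P:second}
There is a constant $C_1$, depending only on $(M,I,J,K,g)$, with the following property. Let $\phi$ be admissible, let $\kappa>0$, and let $y\geq\kappa$ be a smooth function defined near a point $x_0$. Suppose that
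$$\frac{\sqrt w}{y+\sqrt{\kappa y}}$$
has a local maximum at $x_0$ and that $w(x_0)\geq1$. Then at $x_0$
$$-Ly\leq C_1\kappa^{-1/2}y^{3/2}\,\tau+\frac{4y\,|\Delta\log\MA(\phi)|}{w}.$$
\end{proposition}

Next comes a form of the Alexandrov-Bakelman-Pucci inequality.

\begin{lemma}\label{L:ABP}
Let $z$ be $I$-holomorphic coordinates, let $\lambda>0$, and let $v$ be a smooth function on $\{|z|\leq r\}$ with $v\geq v(0)-\lambda r^2/2$. Let $P$ be the set of points of this ball where $v\leq v(0)+\lambda r^2$ and $H(v+\lambda|z|^2)\geq0$. Then
$$\int_P\det H(v+\lambda|z|^2)\geq c_n(\lambda r)^{4n}.$$
\end{lemma}
\begin{proof}
Let $|p|<\lambda r/2$. The function $v+\lambda|z|^2-p\cdot z$ exceeds $v(0)$ on the boundary sphere, so its minimum is interior. At the minimum point $v\leq v(0)+\lambda r^2$ and $D^2(v+\lambda|z|^2)\geq0$. Thus the gradient of $v+\lambda|z|^2$ maps the set of points with these two properties onto a set containing the ball $\{|p|<\lambda r/2\}$. Apply the area formula and the inequality $\det Q\leq\det\av Q$.
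\end{proof}

\subsection{The radial model.}\label{Ss:radial}
In this subsection we work on the unit ball of $\HH^n$, with the flat Hessian $H_0$. Put $s=|q|^2$. For a function $U(s)$, the form $H_0(U)$ has the eigenvalue $2U'+sU''$ on the quaternionic line through $q$, and the eigenvalue $2U'$ on its orthogonal complement. For a function $a(s)$ write $\hat a=a+sa'/2$. Then the two eigenvalues are $\hat a$ and $a$, where $a=2U'$.

Let $0<\sigma\leq\eta\leq1/10$ and put $\varrho=s+\sigma$. The constants in this subsection depend only on $n$. Choose a smooth convex function $\mu$ with $\mu(x)=1$ for $x\leq1-\eta$ and $\mu(x)=x$ for $x\geq1+\eta$. Define
$$B(s)=\mu\big((1-2\eta)\varrho^{-2}\big).$$
Since $0\leq x\mu'(x)\leq\mu(x)$ for $x>0$, we have $0\leq\hat B\leq B$. Also $1\leq B\leq C\varrho^{-2}$, and $B=1$ near $s=1$. For $s\leq1/2$ we have $B=(1-2\eta)\varrho^{-2}$, and so
\begin{equation}\label{E:core}
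B^{n-1}\hat B=(1-2\eta)^n\sigma\varrho^{-2n-1}\qquad(s\leq1/2).
\end{equation}
For $\theta\in[0,1]$ put
$$a=\big(\theta+(1-\theta)B^n\big)^{1/n},\qquad W_\theta=-\frac12\int_s^1(a-1)\,ds,\qquad Q_\theta=\Id+H_0(W_\theta).$$
The function $W_\theta$ is smooth and has compact support in the open unit ball. The eigenvalues of $Q_\theta$ are $a$ and $\hat a$. We have $1\leq a\leq B$, $0\leq\hat a\leq a$, and
\begin{equation}\label{E:detQ}
(\det Q_\theta)^{1/4}=a^{n-1}\hat a=a^n+\frac{s(a^n)'}{2n}=\theta+(1-\theta)B^{n-1}\hat B .
\end{equation}
From this formula and the inequalities $(1-\theta)^{1/n}B\leq a\leq1+(1-\theta)^{1/n}B$ we get
\begin{equation}\label{E:Q}
c\,\theta\varrho^{2n-2}\Id\leq Q_\theta\leq\Id+(1-\theta)^{1/n}Q_0\leq C\varrho^{-2}\Id .
\end{equation}
Furthermore $-C\varrho^{-1}\leq W_\theta\leq0$, and $W_0\leq-c\varrho^{-1}$ where $\varrho\leq1/4$.

Fix a cut-off function $\zeta(s)$ with values in $[0,1]$, equal to $1$ for $s\leq1/4$ and to $0$ for $s\geq1/2$. Our second pole is
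$$V=-\zeta\varrho^{-1/2}.$$
The eigenvalues of $H_0(-\varrho^{-1/2})$ are $\varrho^{-3/2}$ and $\varrho^{-3/2}(1-\frac{3s}{4\varrho})$. Therefore
\begin{equation}\label{E:V}
\big(\tfrac14\varrho^{-3/2}-C_2\big)\Id\leq H_0(V)\leq C_2\varrho^{-3/2}\Id .
\end{equation}
Since $s|a'|\leq2a$, both $U=W_\theta$ and $U=V$ satisfy
\begin{equation}\label{E:err0}
|q|^2|D^2U|+|q||DU|\leq C\varrho^{-1}.
\end{equation}
Finally, $2ns^{2n-1}\sigma\varrho^{-2n-1}$ is the derivative of $(s/\varrho)^{2n}$. Hence by (\ref{E:core})
\begin{equation}\label{E:mean}
\text{the mean of $\zeta B^{n-1}\hat B$ over the unit ball is }1+O(\eta).
\end{equation}

\subsection{Proof of Theorem \ref{T:main}.}
Fix $A_1\in(A',A'')$. By the definition of $A_*$ there is an admissible $\psi_0$ with $\MA(\psi_0)>A_1e^F$. Put $f=A_1e^F/\MA(\psi_0)$ and take $g_{\psi_0}$ as the new background metric $g$. Then
$$0<f<1 ,$$
and it suffices to solve $\MA(\phi)=e^bf$ outside a finite set, with $b\geq0$ arbitrarily small.

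Define $\eps\in(0,1/4)$ by $(1-\min f)^{1/n}=1-4\eps$. We use three small parameters, chosen in the order $\kappa,\eta,\sigma$. Below, $C,c$ denote positive constants depending only on $(M,I,J,K,g)$ and $f$.

\medskip
{\it Step 1: The subsolution and the barrier.}

For $x\in M$ choose a quaternionic linear isometry $\HH^n\to T_xM$ and compose it with the exponential map of $\nabla$. In the resulting coordinates $z$ we have $g=\Id+O(|z|)$, the Christoffel symbols are $O(|z|)$, and $I,J,K$ differ from the flat structures by $O(|z|^2)$. These bounds are uniform in $x$.

By the Vitali covering theorem there are finitely many disjoint closed cells $D_i=\{|z|\leq\delta_i\}$, with centers $x_i$ and radii $\delta_i\leq\eta^2$, whose complement has volume less than $\eta$. We fix such a family for each $\eta$ and put $S=\{x_i\}$. It does not depend on $\sigma$.

On $D_i$ we use the variable $q=z/\delta_i$, and we put $\theta_i=f(x_i)+\eta$. For small $\eta$ we have $\theta_i<1$. On $D_i$ define
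\begin{align*}
u&=\delta_i^2\,(W_{\theta_i}+\delta_iV),\\
\psi&=\delta_i^2\,\big((1-\eps)W_0+\gamma V\big),\qquad\gamma=\eps/(2C_2),\\
f_\sigma&=f+(1-\eta)(1-\theta_i)\,\zeta B^{n-1}\hat B .
\end{align*}
Outside the cells put $u=\psi=0$, $f_\sigma=f$ and $\varrho=1$. Then $u,\psi,f_\sigma$ are smooth on $M$. The function $\varrho\leq2$ serves only as a weight.

\begin{lemma}\label{L:barriers}
There is $\varrho_0\in(0,1)$ such that the following holds for all small $\eta$ and all $\sigma\in(0,\eta]$.
\begin{enumerate}
\item $-C\eta^4\varrho^{-1}\leq u,\psi\leq0$, and $\psi\leq-c\,\delta_i^2\varrho^{-1}$ on $D_i\cap\{\varrho\leq1/4\}$.
\item $c\varrho^{-3/2}g\leq g_\psi\leq C\varrho^{-2}g$.
\item $0<g_u\leq Cg_\psi$ on $M$, and $g_u\leq(1-2\eps)g_\psi$ where $\varrho\leq\varrho_0$.
\item $\MA(u)\geq f_\sigma$.
\end{enumerate}
Moreover $f_\sigma\to1$ in the sense of measures as $\eta\to0$, for any choice of $\sigma\leq\eta$.
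\end{lemma}
\begin{proof}
Part 1 follows from Section \ref{Ss:radial}. Parts 2--4 are clear outside the cells, so consider one cell and omit the index $i$. By (\ref{E:err0}) and the properties of our coordinates,
$$H(\delta^2U)=H_0(U)+O(\delta^2\varrho^{-1})\qquad\text{for }U=W_\theta,\ W_0,\ V,$$
where $H_0$ is taken in the variable $q$. Also $g=\Id+O(\delta)$. Using (\ref{E:V}), for small $\delta$ we obtain
\begin{gather*}
(1-\eps)Q_0+\tfrac\gamma8\varrho^{-3/2}\Id\leq g_\psi\leq C\varrho^{-2}\Id,\\
Q_\theta+\delta\big(\tfrac18\varrho^{-3/2}-C\big)\Id\leq g_u\leq Q_\theta+C\delta\varrho^{-3/2}\Id .
\end{gather*}
The first line gives part 2. By (\ref{E:Q}),
$$g_u\leq(1-4\eps)Q_0+(1+C\delta\varrho^{-3/2})\Id .$$
This gives both upper bounds in part 3, once $\varrho_0$ and $\delta$ are so small that $1+C\delta\varrho^{-3/2}\leq\frac{\gamma}{16}\varrho^{-3/2}$ for $\varrho\leq\varrho_0$.

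Where $\frac18\varrho^{-3/2}-C$ is negative we have $\varrho\geq c$, and then $Q_\theta\geq c\Id$ by (\ref{E:Q}). Hence $g_u\geq(1-C\delta)Q_\theta>0$ on the whole cell. By (\ref{E:detQ}),
$$\MA(u)\geq(1-C\delta)\big(\theta+(1-\theta)B^{n-1}\hat B\big).$$
Since $\delta\leq\eta^2$ and $\theta\geq f+\eta-C\delta$ on the cell, part 4 follows.

By (\ref{E:mean}), the mean of $f_\sigma$ over each cell is $1+O(\eta)$. The diameters of the cells and the volume of their complement tend to $0$. This proves the last assertion.
\end{proof}

We shall solve the family of equations
\begin{equation}\label{E:path}
\MA(\phi)=e^bh_t,\qquad h_t=(1-t)\MA(u)+tf_\sigma,\qquad t\in[0,1].
\end{equation}
The unknowns are $b\in\RR$ and an admissible $\phi$ with $\max_M\phi=0$. Note that $f_\sigma\leq h_t\leq\MA(u)$, and that $(u,0)$ is a solution for $t=0$.

\medskip
{\it Step 2: The potential is small away from the centers.}

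\begin{proposition}\label{P:C0}
For every $\kappa>0$ there is $\eta_0>0$ with the following property. If $0<\sigma\leq\eta\leq\eta_0$ and $t\in[0,1]$, then every solution of (\ref{E:path}) with $b\leq\eps$ satisfies
$$0\leq b\leq\kappa,\qquad(1-\eps)\psi-\kappa\leq\phi\leq0 .$$
\end{proposition}
\begin{proof}
At a minimum point of $\phi-u$ we have $e^bh_t\geq\MA(u)\geq h_t$. So $b\geq0$.

Put $v=\phi-(1-\eps)\psi$. Apply Lemma \ref{L:ABP} on a coordinate ball of fixed radius $r\leq1$ centered at a minimum point of $v$. Take $\lambda$ so small that $\lambda H(|z|^2)\leq\eps g$. On the set $P$ we have
$$g_\phi=\eps g+(1-\eps)g_\psi+H(v)\geq(1-\eps)g_\psi+H(v+\lambda|z|^2),$$
and both terms on the right are non-negative. In particular $\MA(\phi)\geq(1-\eps)^n\MA(\psi)$ on $P$. Where $\varrho\leq\varrho_0$, however, Lemma \ref{L:barriers} gives
$$\MA(\phi)\leq e^\eps\MA(u)\leq e^\eps(1-2\eps)^n\MA(\psi)<(1-\eps)^n\MA(\psi).$$
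Thus $\varrho>\varrho_0$ on $P$, and there $\det H(v+\lambda|z|^2)\leq\det g_\phi\leq C$. So $P$ has volume at least $c\lambda^{4n}$. On $P$ we have $\phi\leq v\leq\min v+\lambda$. Therefore, for all small $\lambda$,
\begin{equation}\label{E:min}
\min_Mv\geq-\lambda-C\lambda^{-4n}\|\phi\|_{L^1}.
\end{equation}
By Lemma \ref{L:compact}, this implies in particular $|\phi|\leq C+|\psi|$.

Now take any sequence of solutions $(\phi_j,b_j)$ with $b_j\leq\eps$ and $\eta_j\to0$. Denote the corresponding functions of Step 1 by $u_j,\psi_j,f_j$. By (\ref{E:min}), it suffices to show that $b_j\to0$ and $\phi_j\to0$ in $L^1$ along a subsequence. We may assume that $b_j\to b_\infty\geq0$ and $\phi_j\to\phi_\infty$ in $L^1$.

Put $p=3n/2$, and let $p'=3n/(3n-2)$ be the conjugate exponent. The integral $\int_M\varrho^{-\alpha}$ is bounded independently of $\eta,\sigma$ whenever $\alpha<2n$. Since $p<2n$, we get $u_j,\psi_j\to0$ in $L^p$. As $|\phi_j|\leq C+|\psi_j|$, we also get $\phi_j\to\phi_\infty$ in $L^p$. Since $(2n-2)p'<2n$, the forms $\Om_{u_j}^k$ are bounded in $L^{p'}$ for $k\leq n-1$.

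We claim that for $0\leq k\leq n-1$:
\begin{itemize}
\item[(a$_k$)] $\Om_{u_j}^k\to\Om^k$ weakly in $L^{p'}$;
\item[(b$_k$)] if smooth functions $v_j$ converge to $v_\infty$ in $L^p$, then $\pt\pt_Jv_j\wedge\Om_{u_j}^k\to\pt\pt_Jv_\infty\wedge\Om^k$ as distributions.
\end{itemize}
Indeed, for $T=\Om_{u_j}^k$ we have
$$\pt\pt_Jv_j\wedge T=\pt\pt_J(v_jT)+\pt_J(v_j\pt T)-\pt(v_j\pt_JT)+v_j\pt\pt_JT .$$
Since $\pt\Om_{u_j}=\pt\Om$ and $\pt_J\Om_{u_j}=\pt_J\Om$, the derivatives of $T$ here are combinations of lower powers of $\Om_{u_j}$ with fixed smooth coefficients. So (a$_0$),\dots,(a$_k$) imply (b$_k$). For $k\leq n-2$, statement (a$_k$) and statement (b$_k$) with $v_j=u_j$ imply (a$_{k+1}$). This proves the claim.

By (\ref{E:AMGM}) and the inequalities $\MA(u)\geq h_t\geq f_\sigma$,
$$\Om_{\phi_j}\wedge\Om_{u_j}^{n-1}\geq e^{b_j/n}f_j\,\Om^n .$$
In the limit we obtain $(\Om+\pt\pt_J\phi_\infty)\wedge\Om^{n-1}\geq e^{b_\infty/n}\Om^n$, that is,
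$$\Delta\phi_\infty\geq4n(e^{b_\infty/n}-1)\geq0 .$$
The distribution $\Delta\phi_\infty$ has mean zero for a smooth positive measure. Hence $b_\infty=0$ and $\Delta\phi_\infty=0$. So $\phi_\infty$ is constant, and it vanishes by Lemma \ref{L:compact}.
\end{proof}

{\it Step 3: The weighted second order estimate.}

Let $\eta\leq\min(\eta_0,\kappa)$, and let $(\phi,b)$ solve (\ref{E:path}) with $b\leq\eps$. Put
$$y=2\kappa+\phi-\psi,\qquad\tau_\psi=G^{ij}(g_\psi)_{ij}.$$
Then $-Ly=\tau_\psi-4n$. By Proposition \ref{P:C0} and Lemma \ref{L:barriers},
\begin{equation}\label{E:y}
\kappa+\eps|\psi|\leq y\leq2\kappa+|\psi|\leq C\kappa\varrho^{-1}.
\end{equation}
Consequently
$$C_1\kappa^{-1/2}y^{3/2}\tau\leq C\kappa\varrho^{-3/2}\tau\leq C_3\kappa\,\tau_\psi ,$$
where $C_3$ does not depend on $\kappa,\eta,\sigma$. We now fix any $\kappa<\eps$ with $C_3\kappa\leq1/2$ and $A_1e^\kappa<A''$. Then we fix $\eta$, and with it the cells and the set $S$.

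In the rest of this step, $C_*$ denotes constants which may depend on these choices. They are independent of $\sigma$ when $t=1$. For general $t$ they may depend on $\sigma$, but not on $t$. We have
\begin{equation}\label{E:star}
\varrho^{-1}\leq C_*y,\qquad|\Delta\log h_t|\leq C_*\varrho^{-1}.
\end{equation}
The first inequality follows from (\ref{E:y}) and part 1 of Lemma \ref{L:barriers}. The second needs an argument only for $t=1$. On the part $\{s\leq1/4\}$ of a cell, $f_\sigma$ is the sum of $f$ and a positive multiple of $\varrho^{-2n-1}$, by (\ref{E:core}). Each of these two positive terms $h$ satisfies $|\nabla^kh|\leq C_*\varrho^{-k/2}h$ for $k=1,2$, and hence so does their sum. Elsewhere $f_\sigma\geq\min f$, and $f_\sigma$ is bounded in $C^2$ independently of $\sigma$.

We claim that
\begin{equation}\label{E:C2}
w\leq C_*y^2\leq C_*\varrho^{-2}\quad\text{on }M.
\end{equation}
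Let $x_0$ be a maximum point of $\sqrt w/(y+\sqrt{\kappa y})$. The denominator lies between $y$ and $2y$, so it suffices to prove $w\leq C_*y^2$ at $x_0$. We may assume that $w\geq\max(1,y^2)$ there. Proposition \ref{P:second} and (\ref{E:star}) give
$$\tau_\psi-4n\leq\tfrac12\tau_\psi+C_*y^2/w .$$
So $\tau_\psi\leq C_*$, and the eigenvalues of $G$ with respect to $g_\psi$ are at least $1/C_*$. Their product equals $(\MA(\phi)/\MA(\psi))^4$. It is bounded, because $\MA(\phi)\leq e^\eps\MA(u)$ and $g_u\leq Cg_\psi$. Hence $G\leq C_*g_\psi$ at $x_0$, and there $w\leq C_*\varrho^{-2}\leq C_*y^2$. This proves (\ref{E:C2}).

\medskip
{\it Step 4: End of the proof.}

Fix $\sigma$, and consider the set of $t\in[0,1]$ for which (\ref{E:path}) has a solution with $b<\eps$. It contains $0$. It is open by the implicit function theorem, because the linearization $(\dot\phi,\dot b)\mapsto\frac14L\dot\phi-\dot b$ is onto. It is also closed: by Steps 2 and 3 these solutions satisfy $0\leq b\leq\kappa<\eps$ and have bounded $\phi$ and $w$, so Theorem \ref{T:EK} bounds all their derivatives. We thus obtain admissible functions $\phi_\sigma$ with
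$$\MA(\phi_\sigma)=e^{b_\sigma}f_\sigma,\qquad0\leq b_\sigma\leq\kappa .$$

Since $\varrho\geq cd^2$, Proposition \ref{P:C0} and (\ref{E:C2}) give
$$-C_*d^{-2}\leq\phi_\sigma\leq0,\qquad g_{\phi_\sigma}\leq C_*d^{-4}g,$$
with $C_*$ independent of $\sigma$. By (\ref{E:core}), $f_\sigma\to f$ in $C^\infty_{loc}(M\setminus S)$ as $\sigma\to0$. By Theorem \ref{T:EK} and the Schauder estimates, a subsequence of $(\phi_\sigma,b_\sigma)$ converges in $C^\infty_{loc}(M\setminus S)\times\RR$ to a pair $(\phi,b)$. It satisfies $g_\phi\geq0$ and $\MA(\phi)=e^bf>0$, hence $g_\phi>0$. For the original background metric, the function $\psi_0+\phi$ and the constant $A=A_1e^b$ have all the required properties. \qed

\section{Proof of Proposition \ref{P:second}.}\label{S:second}
In this section the constants depend only on $(M,I,J,K,g)$.

\subsection{Commutation of derivatives.}
For a tangent vector $Y$ write $(Y_0,Y_1,Y_2,Y_3)=(Y,IY,JY,KY)$. Every invariant element of $Sym^2T_xM$ is a linear combination of tensors $\sum_\alpha Y_\alpha\otimes Y_\alpha$. Identities of the following kind are used in \cite{A13,DS,GV}. We prove the versions we need.

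\begin{lemma}\label{L:commute}
Let $H=H(\phi)$. For all vectors $X,Y$ and all invariant $a,b\in Sym^2T_xM$,
\begin{align}
(\nabla_XH)(Y,Y)&=\sum_\alpha(\nabla_{Y_\alpha}H)(Y_\alpha,X),\label{E:third}\\
a^{ij}b^{kl}\nabla_i\nabla_jH_{kl}&=a^{ij}b^{kl}\nabla_k\nabla_lH_{ij}.\label{E:fourth}
\end{align}
\end{lemma}
\begin{proof}
The curvature $R(X,Y)$ of $\nabla$ commutes with $I,J,K$. As a 2-form it has type $(1,1)$ for each of them. Indeed, $\nabla^{0,1}=\bar\pt$ on $T^{1,0}_I$, and $J$ is a parallel isomorphism $T_I^{1,0}\to T_I^{0,1}$. So $R^{0,2}=0$, and $R^{2,0}=0$ since $R$ is real. The same argument applies to $J$ and $K$.

In particular $R(JY,IJY)=-R(Y,IY)=R(KY,IKY)$. This and the analogous relations give
\begin{equation}\label{E:R1}
\sum_\alpha R(Y_\alpha,EY_\alpha)=0\qquad\text{for }E=I,J,K.
\end{equation}
The Bianchi identity gives $R(X,IZ)IZ=-R(X,Z)Z+IR(Z,IZ)X$. Summing over $Z=Y_\alpha$ and using (\ref{E:R1}), we obtain
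\begin{equation}\label{E:R2}
\sum_\alpha R(X,Y_\alpha)Y_\alpha=0 .
\end{equation}

Let $T=\nabla^3\phi$. It is symmetric in its last two arguments, and $T(X,Y,Z)-T(Y,X,Z)=-d\phi(R(X,Y)Z)$. By (\ref{E:R2}),
\begin{equation}\label{E:T}
\sum_\alpha T(X,Y_\alpha,Y_\alpha)=\sum_\alpha T(Y_\alpha,Y_\alpha,X).
\end{equation}
For $E=I,J,K$ the tensor $\sum_\alpha Y_\alpha\otimes EY_\alpha$ is skew, so $\sum_\alpha T(Y_\alpha,EY_\alpha,EX)=0$ by (\ref{E:R1}). Hence the two sides of (\ref{E:T}) are four times the two sides of (\ref{E:third}).

Let $U=\nabla^4\phi$. The invariant tensors form a parallel subbundle, so differentiating (\ref{E:T}) gives $a^{ij}U_{klij}=a^{ij}U_{kijl}$. In the same way $b^{kl}U_{ijkl}=b^{kl}U_{ikjl}$. Finally,
$$U_{kijl}-U_{ikjl}=-\nabla^2\phi(R(e_k,e_i)e_j,e_l)-\nabla^2\phi(e_j,R(e_k,e_i)e_l).$$
By (\ref{E:R2}), contraction with $a^{ij}$ kills the first term and contraction with $b^{kl}$ kills the second. This proves (\ref{E:fourth}).
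\end{proof}

\subsection{The square root of the trace.}
\begin{lemma}\label{L:sqrt}
Let $\phi$ be admissible and put $\Phi=\log\MA(\phi)$. At every point where $w\geq1$,
$$L\sqrt w\geq-C_0\big(\sqrt\tau\,|d\sqrt w|_G+\tau\sqrt w\big)+\frac{2\Delta\Phi}{\sqrt w}.$$
\end{lemma}
\begin{proof}
Choose a $g$-orthonormal basis $e_1,\dots,e_{4n}$ which consists of $n$ blocks of the form $(Y_0,\dots,Y_3)$ and in which $G=\mathrm{diag}(\lambda_i)$. We denote the blocks by $\nu$. The eigenvalue is constant on each block, and we write it $\lambda_\nu$. Put
$$\Gamma=\sum_{i,j,k}\frac{(\nabla_kG_{ij})^2}{\lambda_i\lambda_j}.$$
Differentiating $\log(\det G/\det g)=4\Phi$ twice gives $g^{kl}G^{ij}\nabla_k\nabla_lG_{ij}=\Gamma+4\Delta\Phi+O(1)$. We apply (\ref{E:fourth}) with $a=G^{-1}$ and $b=g^{-1}$. Since $w\geq1$ and $w\tau\geq1$, we get
$$Lw\geq\Gamma+4\Delta\Phi-C\sum_i\lambda_i^{-1}|\nabla_iG|_g-Cw\tau .$$
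Polarizing (\ref{E:third}) in $Y$ gives $|\nabla_iG|_g^2\leq C\sum_{k,l}(\nabla_kG_{li})^2+C$. As $\lambda_l\leq w$, it follows that $\sum_i\lambda_i^{-1}|\nabla_iG|^2_g\leq C(w\Gamma+\tau)$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{E:Lw}
Lw\geq\Gamma-C\sqrt{w\tau\Gamma}-Cw\tau+4\Delta\Phi .
\end{equation}

We now derive Alesker's inequality in our setting. The restriction of the invariant form $\nabla_iG$ to a block $\nu$ is a multiple of the identity. If $i\in\nu$, let $p_{i\nu}$ be this multiple. If $i\notin\nu$, put $p_{i\nu}=\sum_{k\in\nu}\nabla_kG_{ki}$; by (\ref{E:third}), it differs from that multiple by $O(1)$. So the 1-form $\xi$ with components $\xi_i=4\sum_\nu p_{i\nu}$ satisfies
\begin{equation}\label{E:xi}
|dw-\xi|_G\leq Cw\sqrt\tau .
\end{equation}
Since $w=4\sum_\nu\lambda_\nu$, the Cauchy-Schwarz inequality gives
$$\frac{|\xi|_G^2}{w}\leq4\sum_{i,\nu}\frac{p_{i\nu}^2}{\lambda_i\lambda_\nu}\leq4\sum_\nu\sum_{i\in\nu}\frac{p_{i\nu}^2}{\lambda_\nu^2}+16\sum_\nu\sum_{k\in\nu,\ i\notin\nu}\frac{(\nabla_kG_{ki})^2}{\lambda_i\lambda_\nu}.$$
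The first term on the right is the part of $\Gamma$ in which $i$ and $j$ both lie in the block of $k$. By the invariance of $\nabla_kG$, the sum $\sum_{i\notin\nu}(\nabla_kG_{ji})^2/\lambda_i$ is the same for the four indices $j\in\nu$. Hence the second term is twice the part of $\Gamma$ in which exactly one of $i,j$ lies in the block of $k$. Therefore
$$\Gamma\geq\Gamma_0:=\frac{|\xi|_G^2}{2w}.$$

Insert $\sqrt\Gamma\leq\sqrt{\Gamma_0}+\sqrt{\Gamma-\Gamma_0}$ into (\ref{E:Lw}), and complete the square in $\sqrt{\Gamma-\Gamma_0}$. We see that (\ref{E:Lw}) holds with $\Gamma_0$ in place of $\Gamma$ and with a larger $C$. By (\ref{E:xi}),
$$Lw\geq\frac{|dw|_G^2}{2w}-C\sqrt\tau\,|dw|_G-Cw\tau+4\Delta\Phi .$$
The lemma follows, since $2\sqrt w\,L\sqrt w=Lw-|dw|_G^2/(2w)$.
\end{proof}

\subsection{End of the proof of Proposition \ref{P:second}.}
Put $\chi(y)=y+\sqrt{\kappa y}$. For $y\geq\kappa$ we have
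$$\chi\leq2y,\qquad1\leq\chi'\leq\tfrac32,\qquad\chi''=-\tfrac14\kappa^{1/2}y^{-3/2}.$$
At $x_0$ we have $d\sqrt w/\sqrt w=\chi'dy/\chi$ and $L\sqrt w/\sqrt w\leq(\chi'Ly+\chi''|dy|_G^2)/\chi$. Lemma \ref{L:sqrt} then gives
$$-\chi'Ly\leq\chi''|dy|_G^2+C_0\chi'\sqrt\tau\,|dy|_G+C_0\chi\tau+\frac{2\chi|\Delta\Phi|}{w}.$$
The first two terms on the right add up to at most $\frac94C_0^2\kappa^{-1/2}y^{3/2}\tau$. The third is at most $2C_0\kappa^{-1/2}y^{3/2}\tau$, and the last is at most $4y|\Delta\Phi|/w$. Dividing by $\chi'\geq1$ finishes the proof. \qed

\section{Proof of Theorem \ref{T:SL}.}\label{S:SL}
Only the equality $A_*=1$ needs proof. The other assertions then follow from Theorem \ref{T:main}, because each measure $\Om_{\phi_k}^n\wedge\bar\Theta$ has mass $1$.

Put $f=e^F$ and $dm=\Om^n\wedge\bar\Theta$. Integration against $\bar\Theta$ annihilates $\pt$-exact and $\pt_J$-exact $(2n,0)$-forms \cite{AV10}. So $\int\MA(\psi)\,dm=1$ for all $\psi$, and $A_*\leq1$. For the opposite inequality we construct nearly optimal smooth subsolutions.

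\subsection{A smooth balayage.}
For $\beta\in(0,1)$ let $\mathcal S_\beta$ be the set of admissible $\psi$ with $\MA(\psi)\geq e^{\beta\psi}f$. It contains all sufficiently negative constants. Looking at a maximum point, we see that every $\psi\in\mathcal S_\beta$ satisfies
\begin{equation}\label{E:upper}
e^{\beta\psi}\leq1/\min f .
\end{equation}
Fix a finite $I$-holomorphic atlas and a constant $C_4$ with $C_4H(|z|^2)\geq g$ in each chart. Choose $r$ so small that $\kappa:=C_4r^2$ satisfies $11^{3/2}C_1\kappa\leq1/2$. Let $D=\{|z|<r\}$ be a coordinate ball such that the closure of the concentric ball $3D$ lies in the chart.

\begin{lemma}\label{L:balayage}
For every $\psi\in\mathcal S_\beta$ there is $\phi\in\mathcal S_\beta$ such that $\phi\geq\psi$ on $M$ and $\MA(\phi)=e^{\beta\phi}f$ on $D$.
\end{lemma}
\begin{proof}
In this proof the constants may depend on $\psi$ and $\beta$. Take smooth functions $\zeta_1,\zeta_2$ with values in $[0,1]$ such that $\zeta_1=0$ on $D$, $\zeta_1=1$ outside $\frac32D$, $\zeta_2=1$ on $\frac32D$, and $\zeta_2=0$ outside $2D$. For a large number $N$ and $t\in[0,1]$ consider the equation
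$$\log\MA(\phi)=(\beta+N\zeta_1)(\phi-\psi)+(1-t)\log\MA(\psi)+t(\beta\psi+\log f).$$
For $t=0$ it is solved by $\psi$, and its linearization at any admissible solution is invertible.

The maximum principle gives $0\leq\phi-\psi\leq C_5$, independently of $N$ and $t$. A positive maximum of $\phi-\psi-C_5\zeta_2$ can occur only outside $\frac32D$. At such a point $g_\phi\leq g_\psi+C_5H(\zeta_2)$, so $N(\phi-\psi)\leq C_6$ with $C_6$ independent of $N$. Thus $\phi-\psi\leq C_6/N$ outside $2D$. Choose $C_7$ with $C_7g_\psi\geq g$, and fix $N$ so that $C_7C_6/N\leq\kappa/2$.

Put $y_1=\kappa+C_7(\phi-\psi)$ on $M$ and $y_2=\kappa+C_4(10r^2-|z|^2)$ on $3D$. Both satisfy $-Ly_i\geq\tau-C$. Let $y=\min(y_1,y_2)$ on $3D$ and $y=y_1$ elsewhere. Since $y_1<y_2$ on $3D\setminus2D$, the function $y$ is continuous, and $\kappa\leq y\leq11\kappa$.

Let $x_0$ be a maximum point of $\sqrt w/(y+\sqrt{\kappa y})$. Then $\max w\leq Cw(x_0)$, and we may assume $w(x_0)\geq1$. The point $x_0$ remains a local maximum when $y$ is replaced by a smooth branch $y_i\geq y$ with $y_i(x_0)=y(x_0)$. Linear elliptic estimates give $\max|d\phi|\leq C(1+\max|\Delta\phi|)\leq Cw(x_0)$. By the equation, $|\Delta\log\MA(\phi)|\leq Cw(x_0)$. Proposition \ref{P:second} now yields $\tau-C\leq\tau/2+C$ at $x_0$. As $\det G$ is bounded, $w(x_0)\leq C$.

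By Theorem \ref{T:EK} and the continuity method there is a solution for $t=1$. It satisfies $\MA(\phi)=e^{\beta\phi+N\zeta_1(\phi-\psi)}f$, and so has the required properties.
\end{proof}

\subsection{End of the proof of Theorem \ref{T:SL}.}
Choose finitely many balls $D_l$ as above such that the balls $\frac12D_l$ cover $M$. Start from an element of $\mathcal S_\beta$ and apply Lemma \ref{L:balayage} to these balls in cyclic order. We obtain a non-decreasing sequence $\psi_k\in\mathcal S_\beta$. By (\ref{E:upper}) it converges to a bounded lower semi-continuous function $v$.

The numbers
$$\mathcal E_k=\sum_{i=0}^{n-1}\int_M\psi_k\,\Om_{\psi_k}^i\wedge\Om^{n-i}\wedge\bar\Theta$$
are bounded. For $k'>k$ put $T=\sum_{i=0}^{n-1}\Om_{\psi_{k'}}^i\wedge\Om_{\psi_k}^{n-1-i}$. For any smooth function $h$, integration by parts gives
\begin{align*}
\mathcal E_{k'}-\mathcal E_k&=\int_M(\psi_{k'}-\psi_k)\,T\wedge\Om\wedge\bar\Theta\geq0,\\
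\int_Mh\big(\MA(\psi_{k'})-\MA(\psi_k)\big)dm&=\int_M(\psi_{k'}-\psi_k)\,T\wedge\pt\pt_Jh\wedge\bar\Theta .
\end{align*}
The second expression is at most $C_h(\mathcal E_{k'}-\mathcal E_k)$ in absolute value. Hence $\MA(\psi_k)$ converges in the sense of distributions. On each $D_l$ we have $\MA(\psi_k)=e^{\beta\psi_k}f$ for infinitely many $k$, so the limit is $e^{\beta v}f$. Thus $\int e^{\beta v}f\,dm=1=\int f\,dm$, and therefore $\sup v\geq0$.

Let $x_0$ be a minimum point of $v$, say $x_0\in\frac12D_l$. Since the continuous functions $\psi_k$ increase to $v$, we have $\min\psi_k\to v(x_0)$. Fix a small $\lambda$, independent of $\beta$, with $\lambda H(|z|^2)\leq g$ and $\lambda r^2\leq1$. Let $k$ be large and such that $\MA(\psi_k)=e^{\beta\psi_k}f$ on $D_l$. Then Lemma \ref{L:ABP} applies to $\psi_k$ on the ball of radius $r/2$ around $x_0$. On $P$ we have, by (\ref{E:upper}),
$$\det H(\psi_k+\lambda|z|^2)\leq\det g_{\psi_k}\leq C .$$
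So $\psi_k\leq v(x_0)+1$ on a set of volume at least $c$. The $L^1$-bound of Lemma \ref{L:compact} gives $\max\psi_k\leq v(x_0)+C$. Here $c$ and $C$ do not depend on $\beta$ or $k$. Letting $k\to\infty$, we find $v(x_0)\geq-C$.

For large $k$ we therefore have $\MA(\psi_k)\geq e^{-\beta(C+1)}f$ on $M$. So $A_*\geq e^{-\beta(C+1)}$, and letting $\beta\to0$ gives $A_*\geq1$. \qed

\end{document}
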